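\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\em Proof:~}}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}
\newcommand{\calO}{{\cal O}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calH}{{\cal H}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bM}{\overline{M}}
\newcommand{\sH}{{\sf H}}

\begin{document}

\begin{center}
{\bf\Large Large deviations and Einstein's fluctuation formula\\[2pt]
for slow measurements on quantum spin systems}
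\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a full large deviation principle for time-averaged macroscopic observables in every KMS
state of every translation invariant, finite range quantum spin system, in any dimension and at any
positive temperature. The rate function is given by Einstein's formula: it is the least excess free
energy of a stationary state with the observed value. The same formula governs the joint readings of
pointers coupled for a long time to several noncommuting observables. No decoupling, uniqueness or
ergodicity assumption is made. The averaging time may be any sequence which diverges more slowly than
the linear size of the region. The averaging window must be analytic, and in dimension $d\ge2$ this
condition is necessary.
\end{abstract}

\bigskip\hrule\bigskip

\section{Introduction}

According to Boltzmann and Einstein, a region $\Lambda$ of a system in equilibrium shows an atypical
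macroscopic value with probability about $e^{-\beta|\Lambda|\Delta f}$, where $\Delta f$ is the free
energy per unit volume needed to produce that value. For classical lattice systems this is a theorem,
valid for all Gibbs states at all temperatures \cite{Ru,La,Co,FO,Ol,Ge}.

No theorem of comparable scope has been available for quantum systems. Large deviation results are
known for ideal and dilute gases \cite{LLS,GLM}, in perturbative regimes \cite{NR,LRB,DMNS}, and in
dimension one \cite{HMO,Og}. Ogata and Rey-Bellet \cite{ORB} gave a unified treatment of lattice systems
by means of Ruelle-Lanford functions. For infinite volume states they need an estimate which
decouples a region from its surroundings. They derive it from a comparison with the finite volume Gibbs
state, now called the weak Gibbs property, and Pettinari \cite{Pe} and Wesle \cite{We} have recently
shown that this property can fail for $d\ge2$.

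Two further difficulties are present already for product states. First, if an observable $K$ does not
commute with the Hamiltonian $H$, its fluctuations are generated by $\tr(e^{-\beta H}e^{\lambda K})$,
while free energies come from $\tr\, e^{-\beta H+\lambda K}$. So the rate function is not Einstein's.
The variational formulas of \cite{PRV,HMOP,DMNR} concern the second trace and, as stressed in
\cite{DMNR}, are not statements about probabilities. Second, noncommuting observables have no joint
spectral measure, so it is not clear what their joint large deviations should mean
\cite[Section 1.4]{DMNR}.

Landau and Lifshitz \cite[\S110]{LL} claim Einstein's formula only for quantities which vary slowly on
the time scale $\hbar\beta$. We show that imposing this condition removes all three difficulties.
Let $\Lambda(n)$ be a cube of side $n$ and $\alpha_t$ the dynamics. Instead of the instantaneous
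value of a macroscopic observable $K_{\Lambda(n)}$, consider its average
$$
X_n=\frac1{|\Lambda(n)|}\int \frac1{T_n}\,g\Big(\frac t{T_n}\Big)\,\alpha_t(K_{\Lambda(n)})\,dt\,,
\qquad 1\ll T_n\ll n\,,
$$
where the window $g$ is, for example, a Gaussian. The time $T_n$ may diverge as slowly as one likes.
We prove three results.

\begin{enumerate}
\item In every KMS state, $X_n$ satisfies a full large deviation principle with rate function
\begin{equation}\label{einstein}
I(x)=\min\{F(\nu)\,;\ \nu\mbox{ invariant in space and time},\ \nu(A)=x\}\,.
\end{equation}
Here $A$ is the density of $K$, and $F$ is $\beta$ times the excess free energy per site. Phase
coexistence is allowed, and polynomials in several observables are covered (Theorem \ref{main1}).
For conserved quantities $I$ is the Legendre transform of the pressure (Corollary \ref{conserved}).

\item Couple one pointer to each of several instantaneous macroscopic observables, which need not
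commute, with coupling strength $T_n^{-1}g(t/T_n)$. The joint law of the readings, with the
back-action of the pointers included, satisfies a large deviation principle with the same rate function
\eqref{einstein}, now for vectors $A$ and $x$ (Theorem \ref{main2}).

\item Both theorems hold whenever the Fourier transform of $g$ decays exponentially. For each $d\ge2$
there is a system in which the first one fails for every other window (Theorem \ref{main3}).
\end{enumerate}

We make no claim that the spectral measure of the instantaneous observable satisfies a large deviation
principle in general. As explained above, when it does, the rate function is usually not a free energy.

Section 2 recalls Ruelle-Lanford functions. Section 3 fixes the setting and introduces quasi-static
observables, which take the place of the decoupled states of \cite{ORB}. Section 4 contains the three
theorems and their proofs.

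\section{Ruelle-Lanford functions}

Throughout, $N=n^d$. Let $\mu_n$ be probability measures on $\bR^m$. They satisfy a {\em large deviation
principle (LDP)} with rate function $I$ if $I$ has compact level sets and, for every Borel set $B$,
$$
-\inf_{{\rm int}\,B}I\le\liminf_{n\to\infty}\frac1N\log\mu_n(B)\le
\limsup_{n\to\infty}\frac1N\log\mu_n(B)\le-\inf_{{\rm cl}\,B}I\,.
$$
With $B_\varepsilon(x)$ the open ball around $x$, put
$$
\overline s(x)=\inf_{\varepsilon>0}\limsup_{n\to\infty}\frac1N\log\mu_n(B_\varepsilon(x))\,,\qquad
\underline s(x)=\inf_{\varepsilon>0}\liminf_{n\to\infty}\frac1N\log\mu_n(B_\varepsilon(x))\,.
$$
When the two functions agree, their common value $s$ is the {\em Ruelle-Lanford function}. If in addition
the $\mu_n$ are exponentially tight, the LDP holds with $I=-s$; see \cite[Section 2]{ORB} or
\cite[Sections 1.2 and 4.1]{DZ}. We will use the following standard bounds, in which $S(\cdot|\cdot)$ is the
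relative entropy.

\begin{proposition}\label{tools}
(a) If $\mu_n'$ are probability measures converging weakly to the point mass at $x$, then
$\underline s(x)\ge-\limsup_n N^{-1}S(\mu_n'|\mu_n)$.

\noindent (b) Let $\overline e(\lambda)=\limsup_nN^{-1}\log\int e^{N\lambda\cdot y}\mu_n(dy)$. Then
$\overline s(x)\le\overline e(\lambda)-\lambda\cdot x$. If $\overline e$ is finite everywhere, the $\mu_n$ are
exponentially tight.
\end{proposition}

\proof Restriction to the partition $\{B,B^c\}$ gives $S(\mu'|\mu)\ge-\log2-\mu'(B)\log\mu(B)$. Taking
$B=B_\varepsilon(x)$ proves (a). Part (b) is Markov's inequality. \qed

\section{Quantum lattice systems}

\subsection{Interactions and states}

The facts listed here can be found in \cite{BR,OP}. We set $\hbar=1$. The letter $C$ denotes constants
independent of $n$.

\medskip\noindent{\bf Observables and dynamics:} Each site of $\bZ^d$ carries a copy of a fixed full matrix algebra.
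We write $\calO_\Lambda$ for the local algebras, $\calO$ for the quasi-local algebra, $\tau_x$ for the
translations, and $\Lambda(n)=\{0,\dots,n-1\}^d$. A translation invariant interaction $\Psi=\{\psi_X\}$
with $\sum_{X\ni0}|X|^{-1}\|\psi_X\|<\infty$ defines the macroscopic observable
$K_\Lambda=\sum_{X\subset\Lambda}\psi_X$ and its density $A_\Psi=\sum_{X\ni0}|X|^{-1}\psi_X$. In terms of the
space average
$$
M_n(A)=\frac1N\sum_{x\in\Lambda(n)}\tau_x(A)
$$
one has $\|N^{-1}K_{\Lambda(n)}-M_n(A_\Psi)\|\to0$.

We fix a translation invariant, finite range interaction $\Phi$, with Hamiltonians $H_\Lambda$ and dynamics
$\alpha_t=e^{t\delta}$. The local observables form a core for $\delta$ and are mapped by $\delta$ into themselves.
Let $A$ be local, and let $A(t,r)$ be the normalized partial trace of $\alpha_t(A)$ onto $[-r,r]^d$. The
Lieb-Robinson bound \cite{LR} gives a constant $v>0$ such that
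\begin{equation}\label{LR}
\|\alpha_t(A)-A(t,r)\|\le Ce^{v|t|-r}\,.
\end{equation}
Summing over translates we get, for local $A$ and $B$,
\begin{equation}\label{comm}
\|[\alpha_t(M_nA),\alpha_s(M_nB)]\|\le C\min\Big\{1,\frac{(1+|t-s|)^d}{N}\Big\}
\le C\Big(\frac{1+|t-s|}{n}\Big)^{1/2}.
\end{equation}

\medskip\noindent{\bf Free energy:} Fix $\beta>0$. Let $\calT$ be the set of translation invariant states.
Let $\calS\subset\calT$ consist of those which are also $\alpha$-invariant; we call them {\em stationary}.
Both sets are convex and weak$^*$ compact. Write $\nu_\Lambda$ for the restriction of $\nu$ to $\calO_\Lambda$ and
$S(\nu_\Lambda)$ for its von Neumann entropy. For $\nu\in\calT$ the mean entropy is
$h(\nu)=\lim_\ell\ell^{-d}S(\nu_{\Lambda(\ell)})=\inf_\ell\ell^{-d}S(\nu_{\Lambda(\ell)})$. With
$Z_\Lambda=\tr\,e^{-\beta H_\Lambda}$ and $P=\lim_nN^{-1}\log Z_{\Lambda(n)}$, set
$$
F(\nu)=\beta\nu(A_\Phi)-h(\nu)+P\,.
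$$
The function $F$ is bounded, nonnegative, affine and lower semicontinuous. It vanishes exactly on the
translation invariant KMS states. Like every semicontinuous affine function, it commutes with barycenters:
$F(\int\nu\,d\pi(\nu))=\int F\,d\pi$.

\medskip\noindent{\bf Relative entropy:} Araki's relative entropy of two states on $\calO$ is
$S(\nu|\omega)=\sup_\Lambda S(\nu_\Lambda|\omega_\Lambda)$. It is not divided by any volume. It is additive on
tensor products and does not increase under unital completely positive maps. If $\nu\le e^c\omega$, then
$S(\nu|\omega)\le c$. If $S(\nu|\omega)$ is finite, then $\nu$ is normal in the GNS representation of $\omega$.

\medskip\noindent{\bf KMS states:} From now on $\omega$ is an arbitrary $(\alpha,\beta)$-KMS state. It need not be
extremal or translation invariant. We let $\calO$ act on the GNS space $(\calH,\Omega)$. The vector $\Omega$ is
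separating for $\calO''$, and the modular operator $\Delta$ and modular conjugation $J$ satisfy
$\Delta^{it}B\Omega=\alpha_{-\beta t}(B)\Omega$ and $J\Delta^{1/2}B\Omega=B^*\Omega$.

Let $\rho_\Lambda=e^{-\beta H_\Lambda}/Z_\Lambda$, and let $W_\Lambda$ be the sum of the interaction terms which
cross the boundary of $\Lambda$. By the Gibbs condition \cite[Section 6.2.2]{BR}, the perturbation of $\omega$
which removes $W_\Lambda$ is a product $\rho_\Lambda\otimes\omega'$. This perturbation changes $S(\nu|\omega)$ by at
most $2\beta\|W_\Lambda\|$; see \cite{Ar3} or \cite[Chapter 12]{OP}. Hence every state $\nu$ satisfies
\begin{equation}\label{gibbs1}
S(\nu|\omega)\ge S(\nu_\Lambda|\rho_\Lambda)-2\beta\|W_\Lambda\|\,,
\end{equation}
and every state $\gamma$ on $\calO_\Lambda$ has an extension $\nu=\gamma\otimes\omega'$ with
\begin{equation}\label{gibbs2}
S(\nu|\omega)\le S(\gamma|\rho_\Lambda)+2\beta\|W_\Lambda\|\,.
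\end{equation}
Here $S(\gamma|\rho_\Lambda)=\beta\gamma(H_\Lambda)-S(\gamma)+\log Z_\Lambda$ and
$\|W_{\Lambda(n)}\|\le Cn^{d-1}$.

\subsection{Quasi-static observables}\label{secqs}

A {\em time scale} is a sequence with $T_n\to\infty$ and $T_n/n\to0$. A {\em window} is a probability density $g$
on $\bR$ with $g(t)\le C(1+t^2)^{-1}$. The window is {\em analytic} if $\hat g(k)=\int e^{ikt}g(t)dt$ satisfies
$|\hat g(k)|\le Ce^{-a|k|}$ for some $a>0$. The Gaussian, Cauchy and Fej\'er densities are analytic windows.

An analytic window extends holomorphically to a strip, with
\begin{equation}\label{strip}
|g(z)|+|g'(z)|\le C(1+|z|)^{-3/2}\,,\qquad|\im z|\le a/16\,.
\end{equation}
Indeed, by Fourier inversion $g$ is holomorphic and bounded for $|\im z|\le a/2$. For real $t$, the function
$z\mapsto e^{-z^2}g(t+z)$ is bounded by $C(1+t^2)^{-1}$ on the real axis. The three lines theorem gives the bound
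on $g$ for $|\im z|\le a/8$, and Cauchy's estimate gives the bound on $g'$.

Given a window and a time scale, put $g_n(t)=T_n^{-1}g(t/T_n)$ and
$$
\bM_n(A)=\int g_n(t)\,\alpha_t(M_nA)\,dt\,.
$$
The maps $\bM_n$ are unital and completely positive. For all $A,B\in\calO$, $s\in\bR$ and $x\in\bZ^d$,
\begin{equation}\label{asym}
\|\bM_n(\alpha_s\tau_xA-A)\|\to0\,,\qquad\|[\bM_nA,\bM_nB]\|\to0\,.
\end{equation}
The first limit holds because $\|g(\cdot-s/T_n)-g\|_1\to0$. The second follows from \eqref{comm} and the
density of the local observables.

\begin{definition}
A bounded sequence $X_n\in\calO$ is {\em quasi-static} if, for large $n$, the map $t\mapsto\alpha_t(X_n)$ extends
holomorphically to a neighborhood of the strip $0\le\im z\le\beta/2$, and
$\|\alpha_{i\beta/2}(X_n)-X_n\|\to0$.
\end{definition}

Sums and products of quasi-static sequences are quasi-static. Here are the basic examples.

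\medskip\noindent{\bf (a) Analytic windows.} Let $g$ be analytic, let $B_n$ be any bounded sequence, and put
$X_n=\int g_n(t)\alpha_t(B_n)dt$. Then $\alpha_z(X_n)=\int g_n(t-z)\alpha_t(B_n)dt$, and \eqref{strip} gives
$\|\alpha_{i\beta/2}(X_n)-X_n\|\le C\beta/T_n$. So $\bM_n(A)$ and the time average of $N^{-1}K_{\Lambda(n)}$
are quasi-static for all $A$, $\Psi$, $d$ and $\beta$.

\medskip\noindent{\bf (b) Dimension one or high temperature.} If $d=1$ \cite{Ar1}, or if $\beta$ is small
\cite[Theorem 6.2.4]{BR}, every local $A$ is analytic in a strip $|\im z|<b$ with $b>\beta/2$. Then
$\alpha_{i\beta/2}(A)-A=\delta(B)$ with $B=i\int_0^{\beta/2}\alpha_{iu}(A)du$. As $\delta(B)$ is the norm limit of
$(\alpha_s(B)-B)/s$, \eqref{asym} shows that $\bM_n(A)$ is quasi-static for every window.

\medskip\noindent{\bf (c) Classical systems.} If all the terms of $\Phi$ and $\Psi$ commute, then
$N^{-1}K_{\Lambda(n)}$ is fixed by the dynamics. It is quasi-static and equal to its own time average.

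\section{Quantum large deviations theorems}

A window and a time scale are fixed until Section \ref{secsharp}. For self-adjoint
$A_1,\dots,A_m\in\calO$ we write $A=(A_1,\dots,A_m)$ and
\begin{equation}\label{rate}
I_A(x)=\min\{F(\nu)\,;\ \nu\in\calS,\ \nu(A)=x\}\,,\qquad x\in\bR^m\,,
\end{equation}
with $\min\emptyset=+\infty$. This function is convex and has compact level sets. It does not depend on the
KMS state, the window or the time scale.

\subsection{Preliminaries}

The relative entropy density of $\nu\in\calT$ with respect to $\omega$ can be smaller than $F(\nu)$ \cite{We}.
The next two lemmas show that $F(\nu)$ is nevertheless the exact cost of making $\Lambda(n)$ look like $\nu$,
provided the cost is measured on the whole lattice. They adapt the usual proof of the variational principle.

\begin{lemma}\label{liminf}
Let $\nu_n$ be states, with $n$ running through any subsequence. If $\nu_n\circ M_n\to\nu$, then $\nu\in\calT$ and
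\begin{equation}\label{Fle}
F(\nu)\le\liminf_nN^{-1}S(\nu_n|\omega)\,.
\end{equation}
If instead $\nu_n\circ\bM_n\to\nu$, then $\nu\in\calS$ and \eqref{Fle} holds again.
\end{lemma}

\proof Suppose that $\nu_n\circ M_n\to\nu$. Translation invariance is clear. Fix $\ell$, and sort the cubes
$\Lambda(\ell)+x$, $x\in\Lambda(n)$, into $\ell^d$ families according to $x$ modulo $\ell$. In each family, the cubes
contained in $\Lambda(n)$ are disjoint and cover all but $C\ell n^{d-1}$ of its sites. Apply subadditivity of the
entropy to each family, average over the families, and use concavity. This gives
$$
S((\nu_n)_{\Lambda(n)})\le N\ell^{-d}\,S\big((\nu_n\circ M_n)_{\Lambda(\ell)}\big)+C\ell n^{d-1}\,.
$$
Letting $n\to\infty$ and then $\ell\to\infty$, we get $\limsup_nN^{-1}S((\nu_n)_{\Lambda(n)})\le h(\nu)$. Since
$N^{-1}\nu_n(H_{\Lambda(n)})\to\nu(A_\Phi)$, the bound \eqref{Fle} follows from \eqref{gibbs1}.

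For the second statement, apply the first to $\nu_n'=\int g_n(t)\,\nu_n\circ\alpha_t\,dt$. We have
$S(\nu_n'|\omega)\le S(\nu_n|\omega)$ because $\omega$ is $\alpha$-invariant. The limit is stationary by
\eqref{asym}. \qed

For a state $\nu$ write $\|B\|_\nu=\nu(B^*B)^{1/2}$.

\begin{lemma}\label{trial}
For every $\nu\in\calT$ there are states $\nu_n$ with $\limsup_nN^{-1}S(\nu_n|\omega)\le F(\nu)$ such that, for all
$B\in\calO$,
\begin{equation}\label{conc}
\lim_{n\to\infty}\big\|\bM_n(B)-\nu(\bM_nB)\big\|_{\nu_n}=0\,.
\end{equation}
\end{lemma}

\proof Choose integers $r=r_n$ and $\ell=\ell_n$ with $T_n\ll r\ll\ell\ll n$, and put $k=\lceil n/\ell\rceil$.
Divide $\Lambda(k\ell)$ into $k^d$ cubes of side $\ell$. Let $\gamma$ be the tensor product of the restrictions of
$\nu$ to these cubes, and let $\nu_n$ be the extension of $\gamma$ in \eqref{gibbs2}. We have
$S(\gamma)\ge(k\ell)^dh(\nu)$ and $\gamma(H_{\Lambda(k\ell)})=(k\ell)^d(\nu(A_\Phi)+O(1/\ell))$. Since
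$k\ell/n\to1$, the entropy bound follows.

It suffices to prove \eqref{conc} for local $B$. The mass of $g_n$ outside $|t|\le r/2v$ tends to zero, so it is
enough to show that $\|M_n(\alpha_tB)-\nu(\alpha_tB)\|_{\nu_n}\to0$ uniformly for $|t|\le r/2v$. By \eqref{LR} we
may replace $\alpha_t(B)$ by $B(t,r)$. Consider
$$
\frac1N\sum_{x\in\Lambda(n)}\big(\tau_xB(t,r)-\nu(B(t,r))\big)\,.
$$
Drop the terms for which $x+[-r,r]^d$ is not contained in one of the $k^d$ cubes. They form a fraction $O(r/\ell)$ of
all terms. Grouping the others by cubes, we obtain $k^d$ operators of norm $O(k^{-d})$. Under $\gamma$ they have
mean zero and are uncorrelated. So their sum has $\|\cdot\|_{\nu_n}$-norm $O(k^{-d/2})$. \qed

\subsection{Time averages and conserved quantities}

Let $G$ be a self-adjoint polynomial in $m$ noncommuting variables. We use the same letter for the real function
which it defines on $\bR^m$.

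\begin{theorem}\label{main1}
Let $\omega$ be any $(\alpha,\beta)$-KMS state and let $A_1,\dots,A_m\in\calO$ be self-adjoint. Let $X_n$ be a
self-adjoint, quasi-static sequence such that
$$
\|X_n-G(\bM_nA_1,\dots,\bM_nA_m)\|\to0\,.
$$
Then the spectral measures $\mu_n$ of $X_n$ in the state $\omega$ satisfy the LDP with rate function
$$
I(x)=\min\{F(\nu)\,;\ \nu\in\calS,\ G(\nu(A))=x\}\,,
$$
and
\begin{equation}\label{laplace}
\lim_{n\to\infty}\frac1N\log\omega\big(e^{NX_n}\big)=\max_{\nu\in\calS}\big(G(\nu(A))-F(\nu)\big)\,.
\end{equation}
In particular, if the window is analytic, this holds for $X_n=G(\bM_nA_1,\dots,\bM_nA_m)$, and the time average of
$N^{-1}K_{\Lambda(n)}$ satisfies the LDP with rate function $I_{A_\Psi}$.
\end{theorem}

\proof The $\mu_n$ are supported in a fixed compact set, so we only have to show that
$\underline s\ge-I\ge\overline s$. Formula \eqref{laplace} is then Varadhan's lemma, and the last sentence follows from
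example (a) in Section \ref{secqs}.

\medskip\noindent(a) {\em Lower bound.} Let $\nu\in\calS$ satisfy $G(\nu(A))=x$, and take $\nu_n$ from Lemma
\ref{trial}. By stationarity $\|\bM_nA_j-\nu(A_j)\|_{\nu_n}\to0$. For operators $B,B'$ and numbers $b,b'$ we have
$$
\|BB'-bb'\|_{\nu_n}\le\|B\|\,\|B'-b'\|_{\nu_n}+|b'|\,\|B-b\|_{\nu_n}\,.
$$
Hence $\|X_n-x\|_{\nu_n}\to0$, and the spectral measures $\mu_n'$ of $X_n$ in $\nu_n$ converge to the point mass at
$x$. By monotonicity $S(\mu_n'|\mu_n)\le S(\nu_n|\omega)$. Proposition \ref{tools}(a) gives
$\underline s(x)\ge-F(\nu)$.

\medskip\noindent(b) {\em Conditioning.} Suppose that $\overline s(x)=-r>-\infty$. The sequence $Y_n=(X_n-x)^2$ is
quasi-static, so $\varepsilon_n=\|\alpha_{i\beta/2}(Y_n)-Y_n\|\to0$. For $j\ge1$ put
$$
D=e^{-jNY_n/2}\,,\qquad z_{n,j}=\omega(D^2)\,,\qquad\nu_{n,j}(B)=\omega(DBD)/z_{n,j}\,.
$$
Since $z_{n,j}\ge e^{-jN\varepsilon^2}\mu_n(B_\varepsilon(x))$ for every $\varepsilon>0$,
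\begin{equation}\label{zlow}
\limsup_{n\to\infty}N^{-1}\log z_{n,j}\ge-r\,.
\end{equation}
Since $Y_n\ge0$, the operator $\alpha_{i\beta/2}(D)=\exp(-jN\alpha_{i\beta/2}(Y_n)/2)$ has norm at most
$e^{jN\varepsilon_n/2}$. We now use a standard identity of modular theory:
$D\Omega=J\Delta^{1/2}D\Omega=D'\Omega$, where $D'=J\alpha_{i\beta/2}(D)J$ commutes with $\calO$. For $B\ge0$ it
gives
$$
\omega(DBD)=\|D'B^{1/2}\Omega\|^2\le e^{jN\varepsilon_n}\omega(B)\,.
$$
Therefore
\begin{equation}\label{cond}
S(\nu_{n,j}|\omega)\le-\log z_{n,j}+jN\varepsilon_n\,.
\end{equation}
Moreover $\nu_{n,j}(e^{jNY_n})=1/z_{n,j}$, so Jensen's inequality gives
$\nu_{n,j}(Y_n)\le-(jN)^{-1}\log z_{n,j}$. By \eqref{zlow} and \eqref{cond} we can choose $n_1<n_2<\cdots$ such
that the states $\nu_j=\nu_{n_j,j}$ satisfy
\begin{equation}\label{diag}
\limsup_{j\to\infty}n_j^{-d}S(\nu_j|\omega)\le r\,,\qquad\lim_{j\to\infty}\nu_j(Y_{n_j})=0\,.
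\end{equation}

\noindent(c) {\em Upper bound.} Consider the $C^*$-algebra of bounded sequences in $\calO$ modulo null sequences.
Let $\bM(B)$ be the class of $(\bM_{n_j}B)_j$. By \eqref{asym} these classes generate a commutative unital
$C^*$-algebra, and each of its characters $\chi$ defines a stationary state $\nu^\chi=\chi\circ\bM$. The limit of the
$\nu_j$ along a free ultrafilter is a state on this algebra, that is, a probability measure $\pi$ on the characters.

The second relation in \eqref{diag} says that $G(\nu^\chi(A))=x$ for $\pi$-almost every $\chi$. The barycenter
$\int\nu^\chi d\pi$ is a limit point of $\nu_j\circ\bM_{n_j}$. So Lemma \ref{liminf} and the first relation give
$$
\int F(\nu^\chi)\,d\pi=F\Big(\int\nu^\chi d\pi\Big)\le r\,.
$$
Thus some $\chi$ has $G(\nu^\chi(A))=x$ and $F(\nu^\chi)\le r$. This shows $I(x)\le-\overline s(x)$. \qed

\begin{remark}{\rm The functions $\nu\mapsto G(\nu(A))$ are dense in $C(\calS;\bR)$. So \eqref{laplace} is the
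Laplace form of a process level LDP with rate function $F$, the quantum counterpart of the theorems of
\cite{Co,FO,Ol}. Inequality \eqref{cond} replaces the classical identity
$S(\omega(\cdot|E)\,|\,\omega)=-\log\omega(E)$.}
\end{remark}

Call an observable $B$ {\em conserved} if $\nu(\alpha_tB)=\nu(B)$ for all $\nu\in\calT$ and $t\in\bR$. If $\Psi$ has
finite range and $\|[H_{\Lambda(n)},K_{\Lambda(n)}]\|=o(N)$, then every state in $\calT$ vanishes on $\delta(A_\Psi)$,
and so $A_\Psi$ is conserved. Examples are the energy, and the three components of the magnetization in a Heisenberg
model.

\begin{corollary}\label{conserved}
Let $K_\Lambda=(K_{1,\Lambda},\dots,K_{m,\Lambda})$ be macroscopic observables whose densities $A_1,\dots,A_m$ are
conserved. Then
$$
I_A(x)=\sup_{\lambda\in\bR^m}\big(\lambda\cdot x-P(\lambda)+P(0)\big)\,,\qquad
P(\lambda)=\lim_{n\to\infty}\frac1N\log\tr\,e^{-\beta H_{\Lambda(n)}+\lambda\cdot K_{\Lambda(n)}}\,.
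$$
\end{corollary}

\proof Let $\nu\in\calT$, take $\nu_n$ from Lemma \ref{trial}, and let $\nu'$ be a limit point of $\nu_n\circ\bM_n$. By
Lemma \ref{liminf}, $\nu'\in\calS$ and $F(\nu')\le F(\nu)$. By \eqref{conc} and conservation, $\nu'(A)=\nu(A)$. So
$\calS$ may be replaced by $\calT$ in \eqref{rate}. The Gibbs variational principle now says that $P(\lambda)-P(0)$
is the Legendre transform of $I_A$, and convex duality concludes the proof. \qed

\subsection{Joint measurement of noncommuting observables}

We now let an apparatus do the averaging. The model is von Neumann's pointer, as used for simultaneous
measurements in \cite{AK} and for measurements extended in time in \cite{NK}.

Let $A_1,\dots,A_m$ be local and self-adjoint. The pointers have Hilbert space $L^2(\bR^m)$, position $q$, and
rescaled momentum $p=-iN^{-1}\nabla_q$. They are coupled to the infinite system by the time dependent Hamiltonian
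$$
g_n(t)\sum_{j=1}^mp_j\sum_{x\in\Lambda(n)}\tau_x(A_j)\,.
$$
For $\zeta\in\bC^m$ let $U(t,\zeta)\in\calO$ solve
\begin{equation}\label{U}
\partial_tU(t,\zeta)=-iNg_n(t)\,\alpha_t\big(M_n(\zeta\cdot A)\big)\,U(t,\zeta)\,,\qquad U(-\infty,\zeta)=1\,,
\end{equation}
and put $U(\zeta)=U(+\infty,\zeta)$. The function $U(\zeta)$ is entire, is unitary for real $\zeta$, and satisfies
$\|U(\zeta)\|\le e^{CN|\im\zeta|}$. In the interaction picture the whole measurement is the unitary
${\bf U}=U(p)$ on $\calH\otimes L^2(\bR^m)$.

The pointers start in the oscillator Gibbs state
$$
\varrho_n=(2/\sqrt3)^m\;3^{-N(|q|^2/\sigma_n^2+\sigma_n^2|p|^2)/2}\,.
$$
This is the centered Gaussian state in which each $q_j$ has variance $\sigma_n^2/N$ and each $p_j$ has variance
$1/(\sigma_n^2N)$. The precision $\sigma_n$ improves slowly with $n$:
\begin{equation}\label{sigma}
\sigma_n\to0\,,\qquad T_n^{-1}+(T_n/n)^{1/2}=o(\sigma_n)\,.
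\end{equation}
Such a sequence exists for every time scale. The readings of the pointers have the law
$$
\mu_n(B)=(\omega\otimes\varrho_n)\big({\bf U}^*\,{\bf 1}_B(q)\,{\bf U}\big)\,,\qquad B\subset\bR^m\,.
$$

\begin{theorem}\label{main2}
Let $\omega$ be any $(\alpha,\beta)$-KMS state, let the window be analytic, and assume \eqref{sigma}. Then the laws
$\mu_n$ of the readings satisfy the LDP on $\bR^m$ with rate function $I_A$.
\end{theorem}

The upper bound rests on an inequality which goes in the direction opposite to the Golden-Thompson inequality. The
idea is to tilt the time axis, so that it descends by $\beta/2$ in imaginary time during the measurement.

\begin{proposition}\label{contour}
Let $V$ be holomorphic in a neighborhood of the strip $0\le\im z\le\beta/2$, with values in a fixed local algebra, and
let $\|V(z)\|=O(|z|^{-3/2})$ at infinity in the strip. Let $U=U(+\infty)$, where $U'(t)=\alpha_t(V(t))U(t)$ and
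$U(-\infty)=1$. Let $w$ be a continuous probability density and put
$$
z(t)=t+\frac{i\beta}2\int_t^\infty w(s)\,ds\,.
$$
Then for every self-adjoint local $X$,
$$
\log\omega(U^*U)\le\sup_\nu\big(\nu(X)-S(\nu|\omega)\big)+\int\big\|2\,\re\big[z'(t)V(z(t))\big]-w(t)X\big\|\,dt\,,
$$
where the supremum is over all states and $2\,\re B=B+B^*$.
\end{proposition}

\proof Denote the operator inside the norm by $R(t)$ and the integral by $\varepsilon$. Neither depends on the
state or the dynamics.

\medskip\noindent(a) {\em Matrix algebras.} We first prove the statement on a matrix algebra, for a state with density
matrix $e^{-\beta H}$ and the dynamics generated by $H$. The function $U(t)$ extends to a holomorphic solution of
$U'(z)=e^{izH}V(z)e^{-izH}U(z)$ in the strip. It tends to $1$ as $\re z\to-\infty$ and to $U$ as $\re z\to+\infty$,
uniformly in $\im z$. For $t\ge s$ put
$$
Y(t,s)=e^{-iz(t)H}\,U(z(t))\,U(z(s))^{-1}e^{iz(s)H}\,.
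$$
Then $Y(s,s)=1$ and $\partial_tY=LY$, with $L(t)=z'(t)\big(V(z(t))-iH\big)$. Since $z'=1-i\beta w/2$,
$$
L(t)+L(t)^*=w(t)(X-\beta H)+R(t)\,.
$$
Let $e_1\ge e_2\ge\cdots$ be the eigenvalues of $X-\beta H$, and let $y_1\ge y_2\ge\cdots$ be the singular values of
$Y(t,s)$. On the $k$-th exterior power, the self-adjoint generator induced by $L+L^*$ is bounded above by
$w(t)(e_1+\dots+e_k)+k\|R(t)\|$. The operator induced by $Y$ has norm $y_1\cdots y_k$. Gronwall's inequality therefore
gives
$$
y_1^2\cdots y_k^2\le\exp\Big((e_1+\dots+e_k)\int_s^tw+k\varepsilon\Big)\,.
$$
(For a constant generator this is the inequality of \cite{Coh}.) As $s\to-\infty$ and $t\to+\infty$, we have
$\im z(s)\to\beta/2$ and $\im z(t)\to0$. So the $y_j$ converge to the singular values of $Ue^{-\beta H/2}$. Weak
logarithmic majorization implies weak majorization \cite[Chapter II]{Bh}, and thus
\begin{equation}\label{matrix}
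\tr\big(e^{-\beta H}U^*U\big)\le e^\varepsilon\,\tr\,e^{X-\beta H}\,.
\end{equation}
By the Gibbs variational principle, $\log\tr\,e^{X-\beta H}=\max_\nu(\nu(X)-S(\nu|e^{-\beta H}))$.

\medskip\noindent(b) {\em The infinite system.} We follow the approximation method of Araki \cite{Ar2}. Let $\Lambda$
run through cubes increasing to $\bZ^d$. Apply (a) to the faithful state $\omega_\Lambda$ on $\calO_\Lambda$, with the
same $V$, $w$ and $X$. Let $\alpha^\Lambda$ and $U_\Lambda$ be the corresponding dynamics and propagator. We claim that
$U_\Lambda\Omega\to U\Omega$.

Let $E_\Lambda$ be the projection onto $\calH_\Lambda=\calO_\Lambda\Omega$. The modular operator $\Delta_\Lambda$ of
$\omega_\Lambda$ acts on $\calH_\Lambda$, and its quadratic form $B\Omega\mapsto\omega(BB^*)$ is the restriction of that
of $\Delta$. Hence $(1+\Delta_\Lambda)^{-1}E_\Lambda\xi$ is the projection of $(1+\Delta)^{-1}\xi$ onto $\calH_\Lambda$
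for the graph inner product of $\Delta^{1/2}$. The union of the $\calH_\Lambda$ is a core for $\Delta^{1/2}$, so
$(1+\Delta_\Lambda)^{-1}E_\Lambda\to(1+\Delta)^{-1}$ strongly. The limit has no eigenvalue at $0$ or $1$, and
$u\mapsto(u^{-1}-1)^{it}$ is bounded and continuous on $(0,1)$. It follows that
$\Delta_\Lambda^{it}E_\Lambda\to\Delta^{it}$ strongly, and so $\alpha_t^\Lambda(B)\Omega\to\alpha_t(B)\Omega$ for local
$B$. Since $\Omega$ is separating, the bounded sequence $\alpha^\Lambda_t(B)$ converges strongly to $\alpha_t(B)$.
Dominated convergence in the Dyson series proves the claim.

Finally let $\nu^\Lambda$ maximize $\nu(X)-S(\nu_\Lambda|\omega_\Lambda)$ over the states of $\calO$, and pass to a
subsequence with $\nu^\Lambda\to\nu$. For fixed $\Lambda'$, monotonicity shows that the upper limit of the maxima is at
most $\nu(X)-S(\nu_{\Lambda'}|\omega_{\Lambda'})$. Letting $\Lambda'$ increase to $\bZ^d$ completes the proof. \qed

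\noindent{\em Proof of Theorem \ref{main2}:~} (a) {\em The generating function.} The state $\varrho_n$ is a Gaussian
mixture of position translates of the pure centered Gaussian $\psi$ with position variance $\sigma_n^2/4N$. The
translations have variance $3\sigma_n^2/4N$ and commute with ${\bf U}$. In the momentum representation
${\bf U}(\Omega\otimes\psi)$ is the entire function $\hat\psi(p)U(p)\Omega$, where
$\hat\psi(p)\propto e^{-N\sigma_n^2\,p\cdot p/4}$, and multiplication by $e^{N\lambda\cdot q/2}$ replaces $p$ by
$p+i\lambda/2$. Since $|\hat\psi(p+i\lambda/2)|^2=e^{N\sigma_n^2|\lambda|^2/8}|\hat\psi(p)|^2$, Plancherel's theorem
gives
\begin{equation}\label{mgf}
\int e^{N\lambda\cdot x}\mu_n(dx)=e^{N\sigma_n^2|\lambda|^2/2}\;
{\mathbb E}\,\omega\big(U(\zeta)^*U(\zeta)\big)\,,\qquad\zeta=p+i\lambda/2\,.
\end{equation}
Here the $p_j$ are independent centered Gaussian variables of variance $1/(\sigma_n^2N)$.

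\medskip\noindent(b) {\em Adding a time derivative.} To bring in stationarity we change $A$ by an element of the range of
$\delta$, a device familiar from the theory of hydrodynamic limits. Fix a self-adjoint local $B$ and put
${\sf B}=NM_n(B)/2$. The function $\alpha_t(e^{g_n(t){\sf B}})U(t,\zeta)$ has the same limits at $\pm\infty$ as
$U(t,\zeta)$. By Duhamel's formula it solves the equation of Proposition \ref{contour} with
\begin{align*}
V(z)={}&g_n'(z){\sf B}+g_n(z)\int_0^1e^{sg_n(z){\sf B}}\,\delta({\sf B})\,e^{-sg_n(z){\sf B}}\,ds\\
&-iNg_n(z)\,e^{g_n(z){\sf B}}\,M_n(\zeta\cdot A)\,e^{-g_n(z){\sf B}}\,.
\end{align*}
If $B'$ is local, the $k$-fold commutator of ${\sf B}$ with $\tau_x(B')$ has norm at most $C^kk!$ for $k\ge1$,
uniformly in $n$ and $x$. Hence $\|e^{u{\sf B}}\tau_x(B')e^{-u{\sf B}}-\tau_x(B')\|\le C|u|$ for small complex $u$.

Put $\kappa_n(t)=T_n^{-2}(1+|t|/T_n)^{-3/2}$, so that $\int\kappa_n=4/T_n$. For large $n$, $\re z=t$ and
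$0\le\im z\le\beta/2$, the bound \eqref{strip} gives
$$
|g_n'(z)|+|g_n(z)|^2+|g_n(z)-g_n(t)|\le C\kappa_n(t)\,.
$$
Choose $w=g_n$ in Proposition \ref{contour}. The preceding estimates yield
$$
\Big\|z'(t)V(z(t))-Ng_n(t)M_n\big(\tfrac12\delta B-i\zeta\cdot A\big)\Big\|\le CN(1+|\zeta|)\,\kappa_n(t)\,,
$$
with $C$ independent of $\zeta$. With $X=NM_n(\lambda\cdot A+\delta B)$ we conclude that
$$
\log\omega\big(U(\zeta)^*U(\zeta)\big)\le\sup_\nu\big(\nu(X)-S(\nu|\omega)\big)+CN(1+|\lambda|+|p|)/T_n\,.
$$

\noindent(c) {\em Upper bound.} By \eqref{sigma},
$$
{\mathbb E}\,e^{CN|p|/T_n}\le2^m\exp\big(mC^2N/(2\sigma_n^2T_n^2)\big)=e^{o(N)}\,.
$$
Insert the last two bounds in \eqref{mgf}, and apply Lemma \ref{liminf} to states which nearly attain the supremum.
We obtain
$$
\overline e(\lambda)\le\max_{\nu\in\calT}\big(\lambda\cdot\nu(A)+\nu(\delta B)-F(\nu)\big)\,.
$$
By Proposition \ref{tools}(b), the $\mu_n$ are exponentially tight and
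$$
\overline s(x)\le\inf_{\lambda,B}\,\max_{\nu\in\calT}\big(\lambda\cdot(\nu(A)-x)+\nu(\delta B)-F(\nu)\big)\,.
$$
The bracket is affine and upper semicontinuous on the compact convex set $\calT$, and affine and continuous in
$(\lambda,B)$. By the minimax theorem \cite{Si} we may exchange the infimum and the maximum. The infimum over
$(\lambda,B)$ is $-F(\nu)$ if $\nu(A)=x$ and $\nu\circ\delta$ vanishes on local observables, and it is $-\infty$
otherwise. As the local observables are a core, the second condition means that $\nu\in\calS$. Thus
$\overline s(x)\le-I_A(x)$.

\medskip\noindent(d) {\em Lower bound.} In the momentum representation $q=iN^{-1}\nabla_p$. Differentiating \eqref{U}
with respect to $\zeta$, we find
$$
{\bf U}^*q_j{\bf U}=q_j+\int g_n(t)\,U(t,p)^*\alpha_t(M_nA_j)\,U(t,p)\,dt\,.
$$
Equation \eqref{U} also shows that, for real $p$ and every $D\in\calO$,
$$
\|U(t,p)^*DU(t,p)-D\|\le N\int g_n(s)\,\big\|[\alpha_s(M_n(p\cdot A)),D]\big\|\,ds\,.
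$$
Put $\theta_n=(T_n/n)^{1/2}$. Using \eqref{comm} and $\int|t|^{1/2}g(t)dt<\infty$, we get
\begin{equation}\label{back}
{\bf U}^*q_j{\bf U}=q_j+\bM_n(A_j)+R_j(p)\,,\qquad\|R_j(p)\|\le CN|p|\,\theta_n\,.
\end{equation}

Let $\nu\in\calS$ satisfy $\nu(A)=x$, and take $\nu_n$ from Lemma \ref{trial}. Let $\varphi_n$ be the pure centered
Gaussian state of the pointers with position variance $\eta_n^2=\sigma_n\theta_n$ and momentum variance
$(2N\eta_n)^{-2}$. By \eqref{sigma}, $\theta_n\ll\eta_n\ll\sigma_n$. Hence
$$
S(\varphi_n|\varrho_n)=-\varphi_n(\log\varrho_n)\le
C\Big(1+\frac{N\eta_n^2}{\sigma_n^2}+\frac{\sigma_n^2}{N\eta_n^2}\Big)=o(N)\,.
$$
Let $\mu_n'$ be the law of the readings for the initial state $\nu_n\otimes\varphi_n$. By monotonicity and additivity,
$S(\mu_n'|\mu_n)\le NF(\nu)+o(N)$. By \eqref{back},
$$
\Big(\int|y_j-x_j|^2\mu_n'(dy)\Big)^{1/2}\le\eta_n+\|\bM_nA_j-x_j\|_{\nu_n}+C\theta_n/\eta_n\to0\,.
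$$
Proposition \ref{tools}(a) gives $\underline s(x)\ge-F(\nu)$, and so $\underline s(x)\ge-I_A(x)$. \qed

\begin{remark}{\rm Theorem \ref{main2} and Corollary \ref{conserved} apply, for instance, to the energy and the three
components of the magnetization of any finite range isotropic Heisenberg model. Their joint rate function is the
Legendre transform of the pressure at every temperature, including its flat pieces.}
\end{remark}

\subsection{Non-analytic windows}\label{secsharp}

By example (b) of Section \ref{secqs}, for local observables Theorem \ref{main1} holds with every window if $d=1$ or
$\beta$ is small. We show that this is no longer so in general. The windows which fail include all those with compact
support, however smooth. The mechanism is the branching growth of operators found by Bouch \cite{Bo}, which also
underlies \cite{Pe,We}.

\begin{theorem}\label{main3}
Let $d\ge2$. There are a finite range interaction $\Phi$, a self-adjoint local observable $A$ and a number $\beta_0$ with
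the following property. For every non-analytic window there is a time scale such that, for all $\beta\ge\beta_0$ and
all $(\alpha,\beta)$-KMS states, the spectral measures of $\bM_n(A)$ do not satisfy the LDP with rate function $I_A$.
\end{theorem}

\proof In this proof the constants $C$ depend only on $d$.

\medskip\noindent(a) {\em The model.} Each site carries a label in $\{0,\dots,d\}$, with projections $L_x^i$, and a qubit,
with occupation projection $Q_x$ and flip $\sigma^1_x$. A label $i\ge1$ declares $x-e_i$ to be the parent of $x$, where
$e_i$ is the $i$-th unit vector. Put
$$
c_x=\prod_{i=1}^d(1-L^i_{x+e_i}Q_{x+e_i})\,,\qquad f_x=\sigma^1_xc_x\sum_{i=1}^dL_x^iQ_{x-e_i}\,,\qquad
b_x=\sigma^1_xc_xL^0_x\,.
$$
Thus $f_x$ flips $x$ if its parent is occupied and its children are empty, and $b_x$ flips $x$ if it has no parent and
its children are empty. The interaction $\Phi$ has the terms $(d+1)Q_x$ and $f_x$. The observable is
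$A=(d+1)Q_0+f_0+b_0$.

Since $|f_x|\le\sum_iQ_{x-e_i}$, we have $H_\Lambda\ge\sum_{x\in\Lambda}Q_x$. Configurations with all qubits empty have
energy zero, so $P\ge\log(d+1)$. Let $\nu\in\calT$ and $u=\nu(A_\Phi)$. Then $u\ge\nu(Q_0)$ and
$F(\nu)\ge\beta u-\log2$. Since $b_0=Q_0b_0+b_0Q_0$, we also have $\nu(A)\le u+2\sqrt u$. Therefore
\begin{equation}\label{predict}
\max_{\nu\in\calS}\big(\lambda\nu(A)-F(\nu)\big)\le1+\log2\qquad\mbox{if }\lambda>0\mbox{ and }
\beta\ge\lambda+\lambda^2\,.
\end{equation}

\noindent(b) {\em A tree.} Let $v_2$ be the $2$-adic valuation, with $v_2(0)=\infty$. For $x\in\Lambda(n)$, $x\ne0$,
let the parent of $x$ be $x-e_i$, where $i$ is the first index minimizing $v_2(x_i)$. This defines a spanning tree of
$\Lambda(n)$ rooted at $0$. Let $D(x)$ be the number of descendants of $x$, including $x$.

Call $\max_iv_2(x_i)$ the level of $x$. Because $d\ge2$, the level of the parent is at least that of $x$. If $x$ has
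finite level $j$, no descendant of $x$ has a coordinate divisible by $2^{j+1}$. The descendants form a connected set,
so $D(x)\le2^{d(j+1)}$. At most $dN2^{-j}$ sites have level $j$, and at most $dn^{d-1}$ have infinite level. Hence
$\sum_x\log D(x)\le CN$.

By the hook length formula for trees (see e.g. \cite{Bo}), a subtree $\Gamma\ni0$ can be grown from the root, one site
at a time, in at least
\begin{equation}\label{hook}
|\Gamma|!\Big/\prod_{x\in\Gamma}D(x)\ge|\Gamma|!\,e^{-CN}
\end{equation}
different orders.

\medskip\noindent(c) {\em Reduction to a finite system.} Let $\Lambda'=\{-1,\dots,n\}^d$. Let $\Pi$ be the projection onto
the labels in $\Lambda'$ which encode this tree, with the label $0$ at the root and on $\Lambda'\setminus\Lambda(n)$.
Apply \eqref{gibbs2} to the pure state with these labels and empty qubits. This gives
$$
-\log\omega(\Pi)\le\log Z_{\Lambda'}+2\beta\|W_{\Lambda'}\|\le CN+o(N)\,.
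$$
The projection $\Pi$ commutes with all $Q_x$, $f_x$ and $b_x$. On its range, the terms with $x\in\Lambda(n)$ act only on
the qubits in $\Lambda(n)$, and the other terms do not act on these qubits. Let $\sH$ and ${\sf b}$ be the operators
induced on them by $\sum_{x\in\Lambda(n)}((d+1)Q_x+f_x)$ and by $b_0$. For every operator $B$ on these qubits,
$\alpha_t(\Pi B)=\Pi e^{it\sH}Be^{-it\sH}$. Consequently
$$
N\,\Pi\,\bM_n(A)=\Pi\,(\sH+\overline{\sf b})\,,\qquad\overline{\sf b}=\int g_n(t)\,e^{it\sH}{\sf b}\,e^{-it\sH}dt\,,
$$
and by the KMS condition $B\mapsto\omega(\Pi B)/\omega(\Pi)$ is the Gibbs state of $\sH$. We have $\sH\ge0$ and
$\sH|\emptyset\rangle=0$, where basis vectors are named by their sets of occupied sites. It follows that
\begin{equation}\label{reduce}
\omega\big(e^{\lambda N\bM_n(A)}\big)\ge\omega(\Pi)\,2^{-N}\,
\langle\emptyset|e^{\lambda(\sH+\overline{\sf b})}|\emptyset\rangle\,.
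\end{equation}

\noindent(d) {\em A transition of macroscopic energy.} The span ${\cal K}$ of the vectors $|\Gamma\rangle$, with
$\Gamma\ni0$ a subtree, is invariant under $\sH$. The matrix of $\sH$ has nonnegative entries. Its largest eigenvalue
$E_n$ on ${\cal K}$ lies between $(d+1)N$ and $(d+2)N$ and has a nonnegative unit eigenvector $\phi$. Choose $\Gamma$ with
$\phi(\Gamma)\ge2^{-N/2}$ and put $k=|\Gamma|-1$. By \eqref{hook},
$$
E_n^k\,\phi(\{0\})\ge\langle\{0\}|\sH^k|\Gamma\rangle\,\phi(\Gamma)\ge k!\,e^{-CN}\,.
$$
Since $E_n^k\le k!\,e^{E_n}$, we get $\phi(\{0\})\ge e^{-CN}$.

On $\bC|\emptyset\rangle\oplus{\cal K}$, the operator ${\sf b}$ exchanges $|\emptyset\rangle$ and $|\{0\}\rangle$ and
annihilates the other basis vectors. So on this space
$\overline{\sf b}=|\xi\rangle\langle\emptyset|+|\emptyset\rangle\langle\xi|$, with $\xi=\hat g(T_n\sH)|\{0\}\rangle$.
Expand the matrix element in \eqref{reduce} in a Dyson series in $\overline{\sf b}$. Every nonzero term is an integral of
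products of the nonnegative numbers $\langle\xi,e^{s\sH}\xi\rangle$. Keeping the second order term,
\begin{equation}\label{second}
\langle\emptyset|e^{\lambda(\sH+\overline{\sf b})}|\emptyset\rangle\ge
\int_0^\lambda(\lambda-s)\langle\xi,e^{s\sH}\xi\rangle\,ds\ge
\frac{\lambda^2}8\,e^{\lambda E_n/2-CN}\,|\hat g(T_nE_n)|^2\,.
\end{equation}

\noindent(e) {\em The time scale.} As $g$ is not analytic, for each $j\ge1$ there are arbitrarily large $k_j$ with
$|\hat g(k_j)|\ge e^{-k_j/j}$. Choose them so that $n_j=\lceil(k_j/\sqrt j\,)^{1/d}\rceil$ is strictly increasing. Put
$T_{n_j}=k_j/E_{n_j}$, which is of order $\sqrt j$, and put $T_n=\sqrt n$ for all other $n$. Since $n_j\ge j$, this is a
time scale. Along the $n_j$ we have $|\hat g(T_nE_n)|\ge e^{-o(N)}$. So \eqref{reduce} and \eqref{second} give
$$
\limsup_{n\to\infty}\frac1N\log\omega\big(e^{\lambda N\bM_n(A)}\big)\ge\frac{\lambda(d+1)}2-C\,.
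$$
Fix $\lambda$ so large that the right side exceeds $1+\log2$, and put $\beta_0=\lambda+\lambda^2$. By Varadhan's lemma and
\eqref{predict}, the LDP with rate function $I_A$ fails for $\beta\ge\beta_0$. \qed

\end{document}
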